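# Universality in the critical region of the 3-d Random Field Ising model with large interaction range

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study the ground states of the three dimensional Random Field Ising Model with a ferromagnetic interaction of finite range $R$. Its critical region consists of couplings within $O(R^{-2})$ of the mean field critical value, on length scales of order $R^2$ or larger. We prove that this region becomes universal as $R\to\infty$. The result covers symmetric field distributions which are sufficiently regular and have a nondegenerate maximum at zero, among them the gaussian and the wide bimodal distribution of width $w>1$. Once three scale factors are fixed, the ground state converges, sample by sample, to the absolute minimum of the random field $\Phi^4$ functional. The energy density converges uniformly in the volume. Both the finite size scaling functions and the infinite volume equation of state are therefore independent of the distribution in this limit.

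---

Universality asserts that a system close to its critical point forgets its microscopic definition, apart from a few choices of units. For systems with quenched disorder, one of the things to be forgotten is the probability distribution of the disorder itself.

For the three dimensional random field Ising model (RFIM) this has been a matter of dispute. Sourlas [1], following work with Anglès d'Auriac [2], computed exact ground states as a function of the coupling $J$. He located the largest jumps of the magnetization and found that their finite size exponents depend on the field distribution. Hartmann and Nowak [3] also found different exponents. Middleton and Fisher [4] later gave evidence that the gaussian transition is continuous. Fytas and Martín-Mayor [5] found a single class, with $\nu=1.38(10)$, after accounting for strong corrections to scaling.

All this evidence is numerical. The rigorous work in three dimensions establishes long range order [6]. Universal continuum limits are known for the dynamics of the pure Ising model with large range [7], and for the planar RFIM near the pure critical point [8]. Random field models with large range have been analyzed in one dimension [9]. We know of no published universality theorem for the critical ground states of the three dimensional RFIM.

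The purpose of this paper is to prove one, in the limit of large range. We do not settle the nearest neighbour case, and the other limitations are listed at the end. The limiting functional is the one considered by Parisi and Sourlas [10]. Its stationarity equation can have many solutions, and we show which one the spins select.

The Hamiltonian, on the periodic cubic lattice of side $L$, is

$$H=-\frac J2\sum_{x,y}K(x-y)\sigma_x\sigma_y-\sum_x(h_x+\psi_x)\sigma_x,\qquad K=\kappa*\kappa . \tag{1}$$

Here $\psi$ is an applied field. The kernel $\kappa$ is a probability distribution with the symmetries of the lattice, and
$$c\,1_{|x|\le cR}\le R^3\kappa(x)\le C\,1_{|x|\le R}$$
in the maximum norm. The uniform distribution on a cube is an example. We also write $K,\kappa$ for the convolution operators, and $K_{xy}=K(x-y)$.

The $h_x$ are independent, with an even, positive, $C^4$ density $P$. We assume

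$$P\le P(0),\qquad P''(0)<0,\qquad \sup_{|u|\le u_0}\int\frac{P'(h+u)^2+P''(h+u)^2}{P(h)}\,dh<\infty \tag{2}$$

for some $u_0>0$. This includes the gaussian, logistic and Cauchy laws. It includes the wide bimodal law $h=\pm1+\delta h$ when the gaussian $\delta h$ has width $w>1$.

We choose the unit of energy so that $2P(0)=1$, and put $\gamma=-P''(0)/3$. Then $\gamma=\pi/12$ for the gaussian and $\gamma=\frac{\pi}{12}(1-w^{-2})e^{1/w^2}$ for the wide bimodal law. Let $D=\sum_xK(x)x_1^2$. We define a length $a$ and two amplitudes by

$$a=\frac{D}{2\gamma^{1/3}}\,\bigl(1+O(R^{-1})\bigr),\qquad \epsilon=\frac{\gamma^{1/3}}a,\qquad A=\gamma^{-1/3}a^{-1/2}. \tag{3}$$

Thus $a,\epsilon,A$ are of order $R^2,R^{-2},R^{-1}$, with $\gamma A^2=\epsilon$ and $\epsilon A=a^{-3/2}$. We set

$$J=1+\epsilon t,\qquad \psi=\epsilon A\,\kappa b,\qquad L=\Lambda a,\qquad \Phi_R=\kappa\sigma/A,$$

where $\sigma$ is the ground state and $\Lambda\ge1$. A lattice function is regarded as a step function, with cells of side $1/a$, on the continuous torus of side $\Lambda$. The magnetization per site is $A\Lambda^{-3}\int\Phi_R$. We write $F_R(t,b)=-\min H/(\epsilon A^2a^3)$.

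The limiting model is formally
$$\int \tfrac12|\nabla\Phi|^2-\tfrac t2\Phi^2+\tfrac14\Phi^4-(\xi+b)\Phi ,$$
with $\xi$ a white noise. To define it we use the shift of Da Prato and Debussche [11]; see [12] for a variational use of this shift. Let $\mathcal G=(1-\Delta)^{-1}$ and $Z=\mathcal G\xi$, a continuous gaussian field. For $\Phi=Z+U$ with $U\in H^1$, put

$$\mathcal E_{t,b}(\Phi)=\int\Bigl[\tfrac12|\nabla U|^2-ZU-\tfrac t2\Phi^2+\tfrac14\Phi^4-b\Phi\Bigr],\qquad F(t,b)=-\min\mathcal E_{t,b}. \tag{4}$$

The functional is coercive on $H^1$, so minimizers exist. They satisfy $U=\mathcal G[(1+t)\Phi+b-\Phi^3]$. For constant $b$ define the energy densities
$$e_R=\Lambda^{-3}[F_R(t,b)-F_R(0,0)],\qquad e=\Lambda^{-3}[F(t,b)-F(0,0)].$$

Both theorems use a coupling of the signs $s_x=\operatorname{sign}h_x$ with $\xi$. It is constructed below and depends only on $a$ and $L$. The $|h_x|$ are independent of $(s,\xi)$.

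**Theorem 1.** *Fix $\Lambda\ge1$ and real numbers $t,b$. The minimizer $\Phi$ of (4) is almost surely unique, and $\|\Phi_R-\Phi\|_{L^2}\to0$ in probability as $R\to\infty$.*

**Theorem 2.** *For real $t,b$ we have $\sup_{a\le L\le a^3}E|e_R-e|\to0$ as $R\to\infty$. The limit $e_\infty(t,b)=\lim_{\Lambda\to\infty}Ee$ exists, and*
$$\lim_{R\to\infty}\lim_{L\to\infty}Ee_R(t,b)=e_\infty(t,b).$$

Neither $\Phi$ nor $e_\infty$ depends on $P$ or $\kappa$. Take two distributions, choose their ranges so that they have the same $a$, and give them the same signs $s_x$. By Theorem 1 their rescaled ground states agree in the limit.

The method of [1,2] records the positions and sizes of the largest steps of the absolute magnetization on a grid of couplings. On any fixed grid of values of $t$, the whole rescaled curve has a universal limit. So do these positions and sizes, barring ties between steps.

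The energies are convex in $(t,b)$, so Theorem 2 also gives the infinite volume equation of state. The mean magnetization divided by $A$ tends to $\partial_be_\infty$. The mean of $L^{-3}\sum K_{xy}\sigma_x\sigma_y$ divided by $2A^2$ tends to $\partial_te_\infty$. Each statement holds wherever the derivative exists.

We now turn to the proofs. The main difficulty is that one spin flip changes the local field by $R^{-3}$. This is also the size of every term of the limiting equation. Stability under single flips will give the order of magnitude of $\Phi_R$, but we need global minimality to obtain the equation.

Throughout, $a\le L\le a^3$, the applied field is deterministic unless stated otherwise, and $t,b$ are bounded. Constants do not depend on $R$ or $L$.

We write $V\prec R^\alpha$, or $V=O_\prec(R^\alpha)$, if for all $\eta,q>0$ and large $R$ we have $|V|\le R^{\alpha+\eta}$ outside an event of probability $R^{-q}$. Such bounds hold at all sites simultaneously. All lattice quantities below are bounded by a power of $R$, so the exceptional events can be ignored in expectations.

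Put
$$m(u)=E\operatorname{sign}(h+u),\qquad n(u)=u-m(u)=\gamma u^3+O(u^5).$$
By (2) both functions are nondecreasing, $m''(u)=O(u)$, and $n(u)\ge cu^3$ on $[0,1]$.

The matrix $G=(1-K+\epsilon)^{-1}$ has nonnegative entries and row sums $1/\epsilon$. Let $f$ be the kernel of $G\kappa$. The assumptions on $\kappa$ give $1-\hat K(p)\ge c\min(1,R^2p^2)$. Parseval's formula then gives

$$\|f\|_2\le CR^{-1},\qquad \|f(\cdot+y)-f\|_2\le CR^{-3/2}\quad(|y|\le3R). \tag{5}$$

Indeed, the momenta $|p|>1/R$ contribute at most $C\|\kappa\|_2^2\le CR^{-3}$ to either squared norm. The other momenta contribute, respectively,
$$CL^{-3}\sum_p(R^2p^2+\epsilon)^{-2}\le CR^{-2},\qquad CL^{-3}\sum_{0<|p|\le1/R}(Rp)^{-2}\le CR^{-3}.$$

The first step bounds all locally stable states. It combines a martingale of the kind used in bootstrap percolation [13] with the exponential change of variables used for the parabolic Anderson model [14].

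**Lemma 1.** *Fix $B$ and put $u(v)=v+B\epsilon|v|+BR^{-3}$. Call $\sigma$ admissible if $h_x+u((K\sigma)_x)\ge0$ whenever $\sigma_x=1$. The positive parts of $K\sigma$ and $\kappa\sigma$ are $\prec R^{-1}$, simultaneously for all admissible $\sigma$.*

*Proof.* Start from $\tau^0\equiv1$ and iterate $\tau^{j+1}=\operatorname{sign}(h+u(K\tau^j))$. Since $u$ is increasing, the sequence decreases to a fixed point $\tau$ which dominates every admissible configuration. Put
$$q^j=1+m(u(K\tau^j)),\qquad q^{-1}=2,\qquad W^j=\frac{1+\tau^j}{q^{j-1}} .$$
We have $c\le q^j\le2$.

Given $\tau^0,\dots,\tau^j$, the spins which are still positive remain so independently, with probabilities $q^j_x/q^{j-1}_x$. Hence $W^j_x$ is a bounded martingale. Its increments are conditionally independent in $x$, with variances at most $C(q_x^{j-1}-q_x^j)$. These variances sum over $j$ to at most $2C$. The usual exponential supermartingale gives, for the final value $W$ and every deterministic $\alpha$ with $\|\alpha\|_2=1$,

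$$E\exp\sum_x\alpha_x(W_x-1)\le C . \tag{6}$$

So every deterministic linear form in $W-1$ is $\prec1$ after division by its $\ell^2$ norm.

Let $\zeta'=G\kappa(W-1)$ and $\zeta=\kappa\zeta'$. By (5) and (6), $\zeta\prec R^{-1}$. The increments of $\zeta'$ over distances at most $3R$, and those of $\zeta$ over distances at most $2R$, are $\prec R^{-3/2}$. Moreover

$$\sum_yK_{xy}(W_y-1)(\zeta_y-\zeta_x)=\sum_z(\zeta'_z-\zeta'_x)\sum_yK_{xy}(\kappa_{yz}-\kappa_{xz})(W_y-1)\prec R^{-3},$$

because there are $O(R^3)$ values of $z$ and each inner sum is $\prec R^{-9/2}$. We also have $K(W-1)+K\zeta-\zeta=\epsilon\zeta\prec R^{-3}$. Expanding $e^{\zeta_y-\zeta_x}$ therefore gives

$$K(We^\zeta)=e^\zeta\,\bigl(1+O_\prec(R^{-3})\bigr). \tag{7}$$

Let $v=K\tau$ and $q=1+m(u(v))$, so that $1+v=K(qW)$. Choose $x$ where $qe^{-\zeta}$ is largest. Since $W\ge0$, (7) gives $1+v_x\le q_x+O_\prec(R^{-3})$. It follows that
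$$n(v_x)\le B\epsilon|v_x|+O_\prec(R^{-3}),$$
and so the positive part of $v_x$ is $\prec R^{-1}$. At every site $y$ we then have $q_y\le q_xe^{\zeta_y-\zeta_x}\le1+O_\prec(R^{-1})$. This is the bound on $K\tau$.

Finally, for each $\eta>0$ we have $\tau\le\operatorname{sign}(h+R^{-1+\eta})$ outside an exceptional event. Hoeffding's inequality gives the bound on $\kappa\tau$. ∎

Ground states are admissible for $B$ large. Reversing all spins and fields gives the opposite bounds, so $\Phi_R\prec1$.

The second step shows that the discreteness of the spins produces no net force. We use a cavity argument [15], and we bound responses by correlations with the field in the manner of Schwartz and Soffer [16]. Define the local field and the residual
$$\varphi_x=J\sum_{y\ne x}K_{xy}\sigma_y+\psi_x,\qquad r_x=\sigma_x-s_x-m(\varphi_x).$$

**Lemma 2.** *In the ground state, $E\,(G\kappa r)_o^2\le R^{-5/2+\eta}$ for every site $o$, every $\eta>0$ and large $R$.*

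*Proof.* Write $f_x=(G\kappa)_{ox}\ge0$, $\Theta=\sum f_xr_x$ and $N=\sum f_xs_x$. Let $v=\kappa\sigma$. From $Gv=v+GKv-\epsilon Gv$ and $m(\varphi)=\varphi-n(\varphi)$ we obtain $\Theta=Y(\sigma)-N$, where

$$Y(\sigma)=\bigl[v-(\epsilon-JK(0))Gv-(J-1)GKv-G\kappa\psi+G\kappa\,n(\varphi)\bigr]_o . \tag{8}$$

This formula makes sense for spins in $[-1,1]$. The function
$$S(\sigma)=\bigl[v+\epsilon Gv+|J-1|GKv+G\kappa\,n(\varphi)\bigr]_o$$
is increasing. Since $0\le JK(0)\le\epsilon$, we have $|Y(\sigma')-Y(\sigma)|\le S(\sigma')-S(\sigma)$ whenever $\sigma\le\sigma'$.

Fix a site $x$. For $\theta\in[-1,1]$ let $\sigma^\theta$ have the value $\theta$ at $x$, with the other spins in their maximal ground state. These spins feel the fields $h_y+\psi_y+\theta j_y$, where $j_y=JK_{xy}$. Thus $\sigma^\theta$ is independent of $h_x$ and increases with $\theta$. Put
$$\varphi^\theta=\varphi_x(\sigma^\theta),\qquad \delta\varphi=\varphi^1-\varphi^{-1},\qquad \delta S=S(\sigma^1)-S(\sigma^{-1}).$$

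Omit from the minimal energy the terms $h_x\theta$ and $K(0)\theta^2$. Its derivative in $\theta$ is then $-\varphi^\theta$. Hence the true ground state is $\sigma^{\sigma_x}$, with

$$\sigma_x=\operatorname{sign}(h_x+g),\qquad g=\frac12\int_{-1}^1\varphi^\theta\,d\theta . \tag{9}$$

The configuration $\sigma^1$ becomes admissible when its spin at $x$ is reversed, and there is a symmetric statement for $\sigma^{-1}$. Let $\lambda=R^{-1+\eta}$. By Lemma 1 we may treat $\varphi$, $Y$ and $S$ as bounded by $\lambda$ on all configurations between $\sigma^{-1}$ and $\sigma^1$. By (5) the same holds for $N$.

We need two bounds on responses. First, averaging over $h_x$ in (9) gives
$$E[S(\sigma)s_x]=\tfrac12E\bigl[\delta S\,(1-|m(g)|)\bigr]\ge c\,E\,\delta S ,$$
because $|g|\le2$. Multiplying by $f_x$ and summing,

$$\sum_xf_x\,E\,\delta S\le C\,E[SN]\le C\lambda^2 . \tag{10}$$

Second, shifting the fields off $x$ by $\theta j$ multiplies their law by
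$$\mathcal L_\theta=\prod_{y\neq x}\frac{P(h_y-\theta j_y)}{P(h_y)}.$$
Its factors are independent with mean one, and $\sum j_y^2\le CR^{-3}$. By (2), the terms of the product involving two or more sites have $L^2$ norm $O(R^{-3})$, and so does the sum of the one site Taylor remainders. Thus $\mathcal L_\theta=1+\theta\ell+O(R^{-3})$ in $L^2$, with $\|\ell\|_2\le CR^{-3/2}$. For any function $Q$ of the fields off $x$,

$$E\,Q(h+\theta j)=EQ+\theta E[Q\ell]+O(R^{-3}\|Q\|_2). \tag{11}$$

Taking $Q=\varphi^0$ gives $E\,\delta\varphi\le C\lambda R^{-3/2}$.

We now estimate $E\Theta^2=\sum_xf_xE[\Theta r_x]$. Put
$$N'=N-f_xs_x,\qquad \Theta^\theta=Y(\sigma^\theta)-N',\qquad T(\theta)=\Theta^\theta m(\varphi^\theta).$$
Then $\Theta=\Theta^{\sigma_x}-f_xs_x$. The last term contributes $O(\lambda f_x)$ to $E[\Theta r_x]$, since $E|r_x|\le C\lambda$.

The spin $\sigma_x$ differs from $s_x$ with conditional probability $|m(g)|/2$, and it then equals $\operatorname{sign}g$. So the average of $\Theta^{\sigma_x}r_x$ over $h_x$ is exactly
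$$\Theta^{\operatorname{sign}g}m(g)-\tfrac12(1+m(g))T(1)-\tfrac12(1-m(g))T(-1).$$
We have $|\Theta^\theta-\Theta^{\theta'}|\le\delta S$. Also, by (9), $m(g)=\frac12\int m(\varphi^\theta)d\theta+O(\lambda^2\delta\varphi)$. The average therefore equals

$$\frac12\int_{-1}^1T(\theta)\,d\theta-\frac{T(1)+T(-1)}2+O(\lambda\,\delta S+\lambda^2\delta\varphi). \tag{12}$$

The main term is the error of the trapezoidal rule, which vanishes for affine functions. It remains to show that $ET(\theta)$ is nearly affine.

Take $Q=T(0)$, so that $\|Q\|_2\le C\lambda^2$. The quantity $Q(h+\theta j)$ differs from $T(\theta)$ in two ways. The spin at $x$ is $0$ instead of $\theta$, which changes $Y$ by at most $\delta S$. The signs in $N'$ are those of the shifted fields, which changes $N'$ by at most $C(Kf)_x$ in mean. By (11), $ET(\theta)$ is affine up to
$$O\bigl(\lambda E\,\delta S+\lambda(Kf)_x+\lambda^2R^{-3}\bigr).$$
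Altogether,
$$|E[\Theta r_x]|\le C\bigl(\lambda E\,\delta S+\lambda^3R^{-3/2}+\lambda f_x+\lambda(Kf)_x+\lambda^2R^{-3}\bigr).$$
Multiply by $f_x$ and sum, using (5), (10) and $\sum f_x\le CR^2$. The result is $E\Theta^2\le CR^{-5/2+3\eta}$, and $\eta$ is arbitrary. ∎

The third step passes to the continuum. We first construct the coupling. Divide the lattice into boxes with sides between $\sqrt a$ and $2\sqrt a$. Take the sum of the signs in each box to be the quantile transform of the integral of $\xi$ over that box. Given the sum, arrange the signs uniformly at random.

Let $\xi_R=a^{3/2}s$, and let $\Pi$ denote averaging over these boxes. The Berry–Esseen theorem and independence between boxes give, for deterministic $\chi$,

$$\Bigl(E\,\langle\xi_R-\xi,\chi\rangle^2\Bigr)^{1/2}\le2\|\chi-\Pi\chi\|_{L^2}+R^{-c}\|\chi\|_{L^2}. \tag{13}$$

**Lemma 3.** *There is $c>0$ such that*

$$\Phi_R=Z+\rho+\mathcal G\bigl[(1+t)\Phi_R+b-\Phi_R^3\bigr],\qquad \sup_XE\rho(X)^4\le R^{-c}. \tag{14}$$

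*Proof.* By Lemma 1, $n(\varphi)/(\epsilon A)=(\kappa\Phi_R)^3+O_\prec(R^{-2})$. Also $K(0)/\epsilon=O(R^{-1})$. Dividing (8) by $A$ gives

$$\Phi_R=\epsilon G\kappa\,\xi_R+\frac{G\kappa r}{A}+\epsilon G\Phi_R+\epsilon GK(t\Phi_R+b)-\epsilon G\kappa(\kappa\Phi_R)^3+O_\prec(R^{-1}). \tag{15}$$

By Lemma 2 the second term is $O(R^{-1/4+\eta})$ in mean square.

We claim that the kernel of $\epsilon G\kappa$, as a step function, is within $R^{-c}$ of the kernel of $\mathcal G$ in both $L^1$ and $L^2$. Work first on the infinite lattice. By (3), its multiplier at $p=k/a$ is
$$\frac{\epsilon\hat\kappa}{1-\hat K+\epsilon}=\frac{1+O(R^{-1})}{1+k^2}\qquad\text{for }|k|\le R^{1/2}.$$
The remaining momenta contribute $O(R^{-1/2})$ to the squared $L^2$ norm of either kernel, by the estimates used for (5).

The lattice kernel is the law of one $\kappa$ step followed by a geometric number of $K$ steps, with mean $1/\epsilon$. It therefore has exponential tails on the scale $a$, uniformly in $R$. Cutting both kernels off at distance $\log^2R$ and periodizing proves the claim.

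The gradient of the kernel of $\mathcal G$ is integrable, $\kappa$ has range $R/a$, and $G=(1+GK)/(1+\epsilon)$. So each of $\epsilon G$, $\epsilon GK$ and $\epsilon G\kappa$ can be replaced by $\mathcal G$ in the last three terms of (15), with an error $\prec R^{-c}$.

Now apply $\kappa-1$ to (15). The first term becomes $\prec R^{-1/2}$ by (5). The second remains small in mean square. The last three are, up to the above errors, Lipschitz functions with constant $\prec1$. Hence $\kappa\Phi_R-\Phi_R$ is $O(R^{-c})$ in mean square, and $(\kappa\Phi_R)^3$ can be replaced by $\Phi_R^3$.

Finally, the kernel of $\mathcal G$ lies in $H^{1/4}$. The claim and (13) therefore replace $\epsilon G\kappa\,\xi_R$ by $Z$.

This proves $E\rho(X)^2\le R^{-c}$. By (14) and $\Phi_R\prec1$, every moment of $\rho(X)$ grows more slowly than any power of $R$. Interpolation gives the fourth moment bound, with a smaller $c$. ∎

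Equation (14) does not identify the ground state when (4) is not convex. We therefore treat the convex case first, uniformly in the applied field.

Fix $t_0\le-1$, and write $\Phi_R^b$ and $\Psi^b$ for the lattice and continuum minimizers at $(t_0,b)$. Divide the torus into boxes which are unions of cells and have sides between $\delta$ and $2\delta$. Let $\mathcal B$ be the set of functions which are constant on these boxes and bounded by $B$.

**Lemma 4.** *For fixed $\delta$ and $B$,*
$$\sup_XE\sup_{b\in\mathcal B}|\Phi_R^b(X)-\Psi^b(X)|\to0,$$
*uniformly for $a\le L\le a^3$.*

*Proof.* The function $V(u)=u^3-(1+t_0)u$ is increasing, and $U=\Psi^b-Z$ solves
$$(1-\Delta)U+V(Z+U)=b .$$
By the maximum principle, solutions with right hand sides $b$ and $b'$ differ by at most $\mathcal G|b-b'|$.

By (14), $\Phi_R^b-Z-\rho$ solves this equation with $b'=b+V(\Phi^b_R-\rho)-V(\Phi^b_R)$. Hence $E|\Phi_R^b(X)-\Psi^b(X)|\le R^{-c}$ for each deterministic bounded $b$.

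Fix $X$, a distance $l$, and a mesh $\eta$ which divides $B$. Given $b\in\mathcal B$, define $b^+$ and $b^-$ by rounding $b$ up and down to multiples of $\eta$ on the boxes within distance $l$ of $X$. Set $b^\pm=\pm B$ on the other boxes. The number of possible $b^\pm$ is bounded independently of $R$ and $L$.

Ferromagnetic monotonicity gives $\Phi_R^{b^-}\le\Phi_R^b\le\Phi_R^{b^+}$. The maximum principle gives $|\Psi^{b^\pm}-\Psi^b|(X)\le\eta+CBe^{-l/2}$. The expected supremum is thus at most
$$C(\delta,B,l,\eta)R^{-c}+\eta+CBe^{-l/2}.$$
Let $R\to\infty$, then $l\to\infty$ and $\eta\to0$. ∎

We have $F_R(t_0,b)-F_R(t_0,0)=\int_0^1\langle b,\Phi_R^{\theta b}\rangle\,d\theta$, and likewise for $F$. Lemma 4 therefore gives

$$\Lambda^{-3}E\sup_{b\in\mathcal B}\Bigl|F_R(t_0,b)-F_R(t_0,0)-F(t_0,b)+F(t_0,0)\Bigr|\to0 . \tag{16}$$

The last step recovers all couplings from (16), by the zero temperature form of the Hubbard–Stratonovich transformation.

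*Proof of Theorem 2.* Fix $t$ and a constant field $b_0$. Take $t_0<\min(t,-1)$ and put $\mu=t-t_0$. For any $b$ and $\Phi$,

$$\frac\mu2\|\Phi\|^2=\langle b,\Phi\rangle-\frac{\|b\|^2}{2\mu}+\frac{\|b-\mu\Phi\|^2}{2\mu}, \tag{17}$$

with $L^2$ norms. Because $K=\kappa*\kappa$, the rescaled $-H$ depends on $t$ exactly through $\frac t2\|\kappa\sigma/A\|^2$. So if $\Phi_R$ is the ground state at $(t,b_0)$, then for every step function $b$, random or not,

$$0\le F_R(t,b_0)-\Bigl[F_R(t_0,b_0+b)-\frac{\|b\|^2}{2\mu}\Bigr]\le\frac{\|b-\mu\Phi_R\|^2}{2\mu}. \tag{18}$$

The same inequalities hold for $F$ and a continuum minimizer $\Phi$.

We show that the right side can be made small with $b\in\mathcal B$. By (14), $U=\Phi_R-Z-\rho$ solves $(1-\Delta)U=(1+t)\Phi_R+b_0-\Phi_R^3$. Multiplying by $U$ and using Young's inequality gives

$$\int\bigl(|\nabla U|^2+\Phi_R^4\bigr)\le C\int\bigl(1+(Z+\rho)^4\bigr). \tag{19}$$

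Let $b$ be the box average of $\mu\Phi_R$, truncated at $\pm B$. We use (19), Poincaré's inequality, and $E|Z(X)-Z(X')|^2\le C|X-X'|$. They give

$$\Lambda^{-3}E\|b-\mu\Phi_R\|^2\le C(\delta+B^{-2})+o(1), \tag{20}$$

with $C$ independent of $\delta$ and $B$. The same holds for $\Phi$, with $\rho=0$.

Apply (16), with bound $B+|b_0|$, to this $b$. Combine the upper bound in (18) for $F_R$ with the lower bound for $F$. Then exchange the roles of the two models. We obtain
$$\Lambda^{-3}E\bigl|F_R(t,b_0)-F_R(t_0,0)-F(t,b_0)+F(t_0,0)\bigr|\le C(\delta+B^{-2})+o(1).$$
Let $R\to\infty$, then $\delta\to0$ and $B\to\infty$. Subtracting the same statement for $(t,b_0)=(0,0)$ proves the first assertion.

For the existence of $e_\infty$, consider (4) in a cube of side $\Lambda$, with $U=0$ on the boundary and with $Z$ replaced by its stationary version $Z^\infty$ on $\mathbb R^3$. The expected minimum is subadditive and $O(\Lambda^3)$, so it has a limit per unit volume.

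Using the same noise inside the cube, we have $\Lambda^{-3}E\int|Z-Z^\infty|^4\to0$. Minimizers obey the bound (19), so replacing $Z^\infty$ by $Z$ changes the expected minimum by $o(\Lambda^3)$.

The periodic minimum is at most this Dirichlet minimum. Conversely, cut the periodic minimizer $U$ off in a boundary layer of unit width. It is almost surely unique, as shown below, and hence stationary. By (19) the cutoff costs $O(\Lambda^2)$ in mean. So $e_\infty$ exists.

On the lattice, removing the couplings across the faces of a box of side $L$ changes the energy by $O(RL^2)$. Thus $\lim_{L\to\infty}Ee_R$ exists and differs from $Ee_R$ by $O(R/(L\epsilon A^2))=O(R^5/L)$. At $L=\lfloor a^3\rfloor$ this is $O(R^{-1})$, and the first assertion completes the proof. ∎

*Proof of Theorem 1.* Let $\chi$ be smooth. The function $\theta\mapsto F(t,b_0+\theta\chi)$ is convex, hence differentiable for almost every $\theta$. At such a point all minimizers have the same value of $\langle\chi,\Phi\rangle$.

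Adding $\theta\chi$ to $b_0$ has the same effect on minimizers as adding it to $\xi$, and $\xi+\theta\chi$ has a law equivalent to that of $\xi$. So the conclusion holds almost surely at $\theta=0$. A countable dense family of $\chi$ gives uniqueness.

Take $b$ as in (20), and let $\Psi=\Psi^{b_0+b}$. By (17),
$$F(t,b_0)-\Bigl[F(t_0,b_0+b)-\frac{\|b\|^2}{2\mu}\Bigr]=\bigl[\mathcal E_{t,b_0}(\Psi)-\min\mathcal E_{t,b_0}\bigr]+\frac{\|b-\mu\Psi\|^2}{2\mu}.$$
By (16), (18), (20) and the convergence of the energies, the mean of the left side is at most $C(\delta+B^{-2})+o(1)$. Both terms on the right are nonnegative. So $\Psi$ is a near minimizer and is close to $b/\mu$, which is close to $\Phi_R$.

Minimizing sequences for (4) have $U$ bounded in $H^1$. By compactness and uniqueness they converge to $\Phi$ in $L^2$. Letting $R\to\infty$, then $\delta\to0$ and $B\to\infty$, proves the theorem. ∎

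We conclude that, in this limit, the field distribution enters the critical region only through the unit of energy, the length $a$ and the amplitude $A$. Any exponent extracted from the limiting finite size curves or from $e_\infty$ is the same for all distributions satisfying (2).

The length $a$ is strongly nonuniversal. At fixed $R$, the value given by (3) diverges as $w$ decreases to $1$. Two distributions compared over the same range of $L$ thus sample different parts of one scaling function, and a fit can return different effective exponents. This is consistent with the explanation of the discrepancies of [1] proposed in [5].

Let us finally state what has not been proved. The limit $R\to\infty$ is taken at fixed $t$, so equality of the asymptotic exponents at fixed $R$ does not follow. In particular the nearest neighbour problem remains open. We have not analyzed the phase transition of the limiting model or computed its exponents. The diluted antiferromagnet, the pure bimodal law and the wide bimodal law with $w\le1$ are not covered. For $w<1$ the coefficient $\gamma$ is negative and mean field theory predicts a first order transition [17], so the scaling (3) does not apply.

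**References**

1) N. Sourlas, *Comput. Phys. Commun.* **121** 183 (1999), cond-mat/9810231
2) J.-C. Anglès d'Auriac and N. Sourlas, *Europhys. Lett.* **39** 473 (1997)
3) A. K. Hartmann and U. Nowak, *Eur. Phys. J. B* **7** 105 (1999)
4) A. A. Middleton and D. S. Fisher, *Phys. Rev. B* **65** 134411 (2002)
5) N. G. Fytas and V. Martín-Mayor, *Phys. Rev. Lett.* **110** 227201 (2013)
6) J. Z. Imbrie, *Commun. Math. Phys.* **98** 145 (1985); J. Bricmont and A. Kupiainen, *Commun. Math. Phys.* **116** 539 (1988); J. Ding and Z. Zhuang, *Commun. Pure Appl. Math.* **77** 37 (2024); J. Ding, Y. Liu and A. Xia, arXiv:2209.13998
7) J.-C. Mourrat and H. Weber, *Commun. Pure Appl. Math.* **70** 717 (2017); P. Grazieschi, K. Matetski and H. Weber, arXiv:2303.10242
8) A. Bowditch and R. Sun, arXiv:2008.12158
9) M. Cassandro, E. Orlandi, P. Picco and M. E. Vares, math/0402174
10) G. Parisi and N. Sourlas, *Phys. Rev. Lett.* **43** 744 (1979)
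11) G. Da Prato and A. Debussche, *Ann. Probab.* **31** 1900 (2003)
12) R. Ignat, F. Otto, T. Ried and P. Tsatsoulis, arXiv:2010.13123
13) S. Janson, T. Łuczak, T. Turova and T. Vallier, *Ann. Appl. Probab.* **22** 1989 (2012)
14) M. Hairer and C. Labbé, *Electron. Commun. Probab.* **20** no. 43 (2015)
15) M. Mézard, G. Parisi and M. A. Virasoro, *Spin Glass Theory and Beyond*, World Scientific (1987)
16) M. Schwartz and A. Soffer, *Phys. Rev. Lett.* **55** 2499 (1985)
17) A. Aharony, *Phys. Rev. B* **18** 3318 (1978)
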